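\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title[Expanding the matching number]
{Expanding the matching number of a general graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the matching number of a graph on $n$ vertices, not necessarily
bipartite, as an alternating sum over chains of covers. The resulting
polynomial has at most $(n+1)^{n-1}$ terms.

It follows that the perfect matching problem in general graphs has log-rank
$n\log_2 n+O(n)$, and that its approximate degree is $n^{3/2}$ up to a factor
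$O(\sqrt{\log n})$. Upper bounds of the same order hold with arbitrary real
weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a graph on a set $V$ of $n$ labelled vertices. A {\em matching} is
a set of pairwise disjoint edges, and $\nu(G)$ denotes the largest size of a
matching in $G$. For a graph $H$ on $V$, let $[G\subseteq H]$ be $1$ if every
edge of $G$ is in $H$, and $0$ otherwise. By M\"obius inversion, every real
function $f$ of $G$ has a unique {\em expansion}
\begin{equation}\label{E:exp}
f(G)=\sum_H c_H\,[G\subseteq H],\qquad
c_H=\sum_{G\supseteq H}(-1)^{|G\setminus H|}f(G).
\end{equation}
The {\em length} of $f$ is the number of nonzero coefficients, and its
{\em norm} is $\|f\|=\sum_H|c_H|$. For most Boolean functions both are
exponential in $n^2$.

Beniamini and Nisan \cite{BN21} discovered that the function telling whether
a bipartite graph has a perfect matching has length only
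$2^{\Theta(n\log n)}$. Their dual polynomial is essentially \eqref{E:exp}, and
their result determines the order of the log-rank of the corresponding
communication problem. Beniamini \cite{B22} went on to compute the
coefficients, and deduced that the approximate degree is $n^{3/2}$ up to a
logarithmic factor. A protocol and a quantum algorithm nearly attaining these
bounds were later found by Blikstad, van den Brand, Efron, Mukhopadhyay and
Nanongkai \cite{BBEMN22}.

All of this is for bipartite graphs. For general graphs both questions have,
as far as we know, remained open, and the best upper bounds known to us come
from algorithms. Simulating the algorithm of Micali and Vazirani \cite{MV80}
bounds the log-rank by $n^{3/2}$ times logarithmic factors. The quantum
algorithm of Kimmel and Witter \cite{KW21}, together with \cite{BBCMW01},
bounds the approximate degree by $O(n^{7/4})$. The lower bounds inherited from
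the bipartite case are of order $n\log n$ and $n^{3/2}$.

In this note we show that the lower bounds give the correct exponents. For
even $n$, the perfect matching function of general graphs has log-rank
$n\log_2n+O(n)$ and approximate degree $O(n^{3/2}\sqrt{\log n})$. We also find
that only comparability graphs of rooted forests occur in its expansion.

The method comes from the work of Linusson and W\"astlund \cite{LW07} on
random assignment with arbitrary rates. They order the minimum covers of a
matrix as a lattice, work from its top element, and invert in the incidence
algebra to get an alternating sum over chains of uncovered rectangles. We
apply such a sum to a matrix whose columns are the odd components of the
Gallai--Edmonds decomposition. That decomposition has been used in a related
way by Linusson, Shareshian and Welker \cite{LSW08}, who determined the
homotopy type of the complex of graphs with $\nu(G)<k$. Its reduced Euler
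characteristic is, up to sign, the coefficient of the empty graph in the
expansion of the indicator of $\nu(G)<k$.

We first treat the matching number, then use it to handle weights, and finally
derive the bounds on rank and degree. The lemma on chains is proved in the
last section.

\section{Preliminaries}

Consider a matrix in which some entries are marked. A set $\al$ of rows and
columns is a {\em cover} if it meets every marked entry. For any set $\al$ of
rows and columns, the {\em rectangle} $R(\al)$ consists of the entries that it
does not meet. Following \cite{LW07}, we write $\al\le\be$ if $\al$ contains
every row of $\be$ and $\be$ contains every column of $\al$.

The join $\al\vee\be$ consists of the rows that lie in both sets and the
columns that lie in either, and the meet $\al\wedge\be$ is defined the other
way round. Joins and meets of covers are covers, and
\[
|\al\vee\be|+|\al\wedge\be|=|\al|+|\be| .
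\]
The covers therefore form a lattice. Its least element is the set of all rows.

A graph is {\em factor-critical} if deleting any one vertex leaves a graph
with a perfect matching. Such a graph is connected and has odd order. For
$U\subseteq V$ of even size, let $\pi_U=\pi_U(G)$ be the indicator that $G[U]$
has a perfect matching. For $U$ of odd size, let it be the indicator that
$G[U]$ is factor-critical. Thus $\pi_U=1$ if $|U|\le1$.

A {\em decomposition} of $V$ is a triple $D=(A,C,\K)$ where $A$, $C$ and the
members of $\K$ are disjoint sets with union $V$. We require that $|C|$ is
even, that every $K\in\K$ has odd size, and that either $A=\emptyset$ or
$|\K|>|A|$. Put $\nu(D)=(n+|A|-|\K|)/2$. The {\em parts} of $D$ are the single
vertices of $A$, the members of $\K$, and $C$ if it is nonempty. Exactly one
decomposition has a single part, and we call it {\em trivial}.

We use the Gallai--Edmonds theorem in the following form.

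\begin{Lemma}\label{L:GE}
For every graph $G$ on $V$ there is exactly one decomposition $D$ such that
\begin{itemize}
\item[(i)] no edge of $G$ joins two different members of $\K\cup\{C\}$,
\item[(ii)] $\pi_C=1$, and $\pi_K=1$ for all $K\in\K$,
\item[(iii)] every nonempty $S\subseteq A$ has neighbours in more than $|S|$
members of $\K$.
\end{itemize}
For this decomposition $\nu(G)=\nu(D)$.
\end{Lemma}

\begin{proof}
Existence is Theorem 3.2.1 of \cite{LP86}. Let $D$ satisfy (i)--(iii). If $\K$
is empty, then $C=V$ and $G$ has a perfect matching. Otherwise (i) shows that
every matching misses at least $|\K|-|A|$ vertices of $\bigcup\K$. By (iii)
and Hall's theorem, $A$ can be matched into distinct members of $\K$ while
avoiding any prescribed member. By (ii), any prescribed vertex of $\bigcup\K$
is then missed by a matching that misses only $|\K|-|A|$ vertices in all.

So in both cases $\nu(G)=\nu(D)$, and $\bigcup\K$ is the set of vertices
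missed by some maximum matching. The members of $\K$ are the components of
this set and $A$ is its neighbourhood. This determines $D$.
\end{proof}

Since $[G\subseteq H][G\subseteq H']=[G\subseteq H\cap H']$, the norm
satisfies $\|fg\|\le\|f\|\,\|g\|$. We also need a rule for
{\em substitution}. Suppose that a graph $G'$ is obtained from $G$ in such a
way that each possible edge of $G'$ is either always present, or present
exactly when $G$ has an edge in some prescribed set of pairs. Then
$[G'\subseteq H']$ is identically zero or equal to $[G\subseteq H]$ for some
$H$. Hence neither the length nor the norm of a function of $G'$ increases
when it is regarded as a function of $G$.

\section{The matching number}

To a decomposition $D$ we attach a matrix with rows $A$ and columns $\K$. Let
$P(D)$ be the poset of all sets $\al\neq A$ of rows and columns with
$|\al|\le|A|$. For a chain $\sigma$ in $P(D)$, let $H(D,\sigma)$ be the
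complete graph on $V$ with the following edges removed:
\begin{itemize}
\item those joining different members of $\K\cup\{C\}$,
\item those joining $a$ to $K$, whenever $(a,K)\in R(\al)$ for some
$\al\in\sigma$.
\end{itemize}
Neither $P(D)$ nor $H(D,\sigma)$ depends on $G$.

\begin{Thm}\label{T:formula}
For every function $\phi$ and every graph $G$ on $V$,
\begin{equation}\label{E:main}
\phi(\nu(G))=\sum_{D}\phi(\nu(D))\;\pi_C\prod_{K\in\K}\pi_K
\sum_{\sigma}(-1)^{|\sigma|}\,[G\subseteq H(D,\sigma)],
\end{equation}
where $D=(A,C,\K)$ runs over all decompositions of $V$, and $\sigma$ over all
chains in $P(D)$, including the empty one.
\end{Thm}

The trivial decomposition contributes $\phi(\nu(D))\pi_V$. With $\phi=1$, the
formula therefore expresses $\pi_V$ in terms of the $\pi_U$ for smaller sets
$U$, and so it determines the whole expansion recursively.

\begin{proof}
Fix $D$. If condition (i) of Lemma \ref{L:GE} fails, the inner sum is zero.
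Assume that it holds, and mark the entry $(a,K)$ when $G$ has an edge from $a$
to $K$. Then $G\subseteq H(D,\sigma)$ if and only if all members of $\sigma$
are covers. Let $Q$ be the set of covers in $P(D)$. We apply Lemma
\ref{L:chain} below to the lattice of covers, with $g(\al)=|\al|$ and $k=|A|$.
Including the empty chain, we find that the inner sum is $1$ if $Q$ is empty
and $0$ otherwise.

A set with rows $A\setminus S$ and columns $T$ is a cover when $T$ contains
all members of $\K$ adjacent to $S$. It lies in $P(D)$ when $|T|\le|S|$ and
$S\neq\emptyset$. Thus $Q$ is empty exactly when (iii) holds. The term of $D$
in \eqref{E:main} is therefore $\phi(\nu(D))$ times the indicator of
(i)--(iii), and Lemma \ref{L:GE} completes the proof.
\end{proof}

A graph is {\em trivially perfect} if it can be built from single vertices by
taking disjoint unions and by adding vertices adjacent to everything built so
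far. These are the comparability graphs of rooted forests. By Cayley's formula
there are at most $(n+1)^{n-1}$ of them on $V$.

\begin{Thm}\label{T:norm}
Let $f=\pi_V$, or let $f=\phi(\nu(G))$ with $|\phi|\le1$. Then $c_H=0$ unless
$H$ is trivially perfect. The length of $f$ is thus at most $(n+1)^{n-1}$.
Moreover
\[
\|f\|\le 250^n\,n! .
\]
\end{Thm}

\begin{proof}
Let $\sigma$ be a chain $\al_1<\dots<\al_s$ in $P(D)$, where $\al_i$ has rows
$A\setminus S_i$ and columns $T_i$. Put $S_0=T_0=\emptyset$, $S_{s+1}=A$ and
$T_{s+1}=\K$. For $1\le i\le s+1$, let the $i$th {\em layer} consist of the
vertices in $S_i\setminus S_{i-1}$ and the sets in $T_i\setminus T_{i-1}$. The
first $s$ layers are nonempty. In $H(D,\sigma)$, a vertex $a\in A$ is joined
to $K\in\K$ unless $K$ lies in a later layer than $a$.

We prove the first claim by induction on $n$, starting with $\pi_V$. Take a
nontrivial $D$ and expand $\pi_C$ and the $\pi_K$ in \eqref{E:main}. Each
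resulting term is a multiple of $[G\subseteq H]$, where $H$ is $H(D,\sigma)$
with the cliques on $C$ and on the sets $K$ replaced by trivially perfect
graphs. To build $H$, start with the graph on $C$ and go through the layers in
order. In each layer, first add the graphs on its sets $K$ by disjoint union,
and then add its vertices from $A$, joining each to everything built so far.
So $H$ is trivially perfect. The constant $1$ corresponds to the complete
graph, which is also trivially perfect. The claim follows for $\pi_V$ by
taking $\phi=1$, and then for every $\phi$.

For the norm, define $b_1=1$ and
\[
b_n=\sum_{t\ge2}7^t\sum_{n_1+\dots+n_t=n}b_{n_1}\cdots b_{n_t}\qquad(n\ge2),
\]
where the $n_i$ are positive. We show by induction that
$\|\pi_V\|\le n!\,b_n$. This is clear for $n=1$.

Given a nontrivial $D$ with $t$ parts and a chain $\sigma$, list the parts,
with $C$ first and then layer by layer. Record for each part which of the
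three kinds it is, and whether it ends one of the first $s$ layers. The pair
$(D,\sigma)$ can be recovered from the list and these records, and a given
list has at most $6^t$ possible records. There are $n!/(n_1!\cdots n_t!)$
lists with parts of sizes $n_1,\dots,n_t$. By induction, the nontrivial
decompositions contribute to \eqref{E:main} a total norm of at most
\[
n!\sum_{t\ge2}6^t\sum_{n_1+\dots+n_t=n}b_{n_1}\cdots b_{n_t}\le n!\,b_n-1 .
\]
Taking $\phi=1$ gives $\|\pi_V\|\le n!\,b_n$. For general $\phi$ we then get
$\|\phi(\nu(G))\|\le 2\,n!\,b_n$.

Finally let $B_m=\sum_{j\le m}b_j/250^j$. If $B_{m-1}\le1/125$, then
\[
B_m\le\frac1{250}+\sum_{t\ge2}(7B_{m-1})^t
\le\frac1{250}+\frac{49}{125\cdot118}<\frac1{125}.
\]
Hence $b_n\le250^n/125$ for all $n$.
\end{proof}

\begin{Remark}
The theorem gives formulas in the style of \cite{LW07} for general graphs. Let
the edges of the complete graph arrive at independent exponential times with
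arbitrary positive rates. For $1\le k\le n/2$, let $\tau_k$ be the first time
at which there is a matching of size $k$. Let $c_H$ be the coefficients of the
indicator of $\nu(G)<k$, and let $I(H)$ be the total rate of the edges outside
$H$. Then
\[
\mathrm{P}(\tau_k>t)=\sum_H c_He^{-tI(H)},\qquad
\mathrm{E}[\tau_k]=\sum_H\frac{c_H}{I(H)},
\]
where the sums are over the trivially perfect graphs other than the complete
one.
\end{Remark}

\section{Weighted matchings}

Now give each pair $e$ of vertices a real weight $w_e$, and let $\val(G)$ be
the largest weight of a matching in $G$. The following bound does not depend
on the weights.

\begin{Thm}\label{T:weighted}
For all real weights and every $\phi$ with $|\phi|\le1$, the length and the
norm of $\phi(\val(G))$ are at most $250^{3n}(2n+1)^{8n+4}$.
\end{Thm}

The proof sorts the graphs according to a canonical solution of the dual
linear program. Let $\Gamma$ be a weighted graph on a set $U$ of odd size
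$N\ge3$. A {\em dual} consists of real numbers $y_v$ for $v\in U$, a laminar
family $\B$ of proper subsets of $U$ of odd size at least $3$, and numbers
$z_B>0$ for $B\in\B$. Put
\[
Z(u,v)=\sum_{B\ni u,v}z_B,\qquad
W=\sum_{v}y_v+\sum_{B}z_B\,\frac{|B|-1}2 .
\]
The dual is {\em feasible} if $y_u+y_v+Z(u,v)\ge w_{uv}$ for all edges $uv$ of
$\Gamma$, and an edge is {\em tight} if equality holds.

The {\em children} of $B\in\B\cup\{U\}$ are the maximal sets, among the
members of $\B$ and the singletons, that are properly contained in $B$. Let
$\Gamma_B$ be the graph on the children of $B$ in which two children are
adjacent when a tight edge of $\Gamma$ joins them. A feasible dual is
{\em critical} if $\Gamma_B$ is factor-critical for every $B\in\B\cup\{U\}$.

Such duals come from the algorithm of Edmonds \cite{E65}, and the next lemma
is in substance the description of canonical duals by Cygan, Gabow and
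Sankowski \cite{CGS15}. We prove the version that we need.

\begin{Lemma}\label{L:dual}
A factor-critical weighted graph $\Gamma$ has exactly one critical dual. For
every vertex $v$, the largest weight of a matching that misses only $v$ is
$W-y_v$.
\end{Lemma}

\begin{proof}
For any feasible dual, a matching that misses only $v$ has weight at most
$W-y_v$, since it has at most $(|B|-1)/2$ edges inside each $B$. Suppose the
dual is critical. Choose a perfect matching of $\Gamma_U$ minus the child
containing $v$, and represent it by tight edges. In each child this singles
out one vertex, either $v$ or an end of a chosen edge, and we repeat the
construction inside the child with that vertex. The result consists of tight
edges, misses only $v$, and has $(|B|-1)/2$ edges inside each $B$. Its weight
is $W-y_v$.

{\em Uniqueness.} We have just seen that $\Gamma$ determines $y$ up to an
additive constant. Give the edge $ab$ the reduced weight $w_{ab}-y_a-y_b$. We
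claim that $Z(u,v)$ is the maximum, over all paths from $u$ to $v$, of the
least reduced weight on the path.

Let $B$ be the smallest member of $\B\cup\{U\}$ containing $u$ and $v$. Any
path from $u$ to $v$ leaves the child of $B$ containing $u$ by some edge $ab$,
and the reduced weight of this edge is at most $Z(a,b)\le Z(u,v)$. On the
other hand, $B$ is connected by tight edges $ab$ inside $B$, whose reduced
weights are $Z(a,b)\ge Z(u,v)$. This proves the claim.

The minimum of $Z$ is $0$, since $U$ has more than one child. This fixes the
additive constant, and so $y$ and $Z$ are determined. Finally $Z$ determines
$\B$ and $z$. Indeed, the members of $\B$ are the nontrivial classes of the
relations $Z(u,v)>t$ for $t\ge0$, and $B$ occurs for $t$ in an interval of
length $z_B$.

{\em Existence.} Call a feasible dual {\em good} if $\Gamma_B$ is
factor-critical for all $B\in\B$. Taking $\B$ empty and $y$ large gives a good
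dual.

The good duals form a finite union of closed polyhedra. Each polyhedron is
given by a laminar family and a set of edges that makes the graph on the
children of each member factor-critical. We require feasibility, that these
edges are tight, and that $z\ge0$ is supported on the family. If some $z_B$
vanishes we remove $B$ from the family. The dual is still good, because
replacing a vertex of a factor-critical graph by a factor-critical graph gives
a factor-critical graph.

The linear function $\Theta=W-\frac1N\sum_vy_v$ is the average of the numbers
$W-y_v$, so it is bounded below on feasible duals. Choose a good dual that
minimizes $\Theta$, and suppose that $\Gamma_U$ is not factor-critical. Let
$(A,C,\K)$ be its decomposition from Lemma \ref{L:GE}. Since $\Gamma_U$ has
odd order, $d=|\K|-|A|$ is at least $1$. For a small $\epsilon>0$ we make the
following changes.
\begin{itemize}
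\item For $K\in\K$, let $B_K\neq U$ be the union of the children in $K$.
Subtract $\epsilon$ from $y$ on $B_K$. If $|B_K|\ge3$, add $2\epsilon$ to
$z_{B_K}$, including $B_K$ in $\B$ if necessary.
\item For each child $B\in A$, add $\epsilon$ to $y$ on $B$. If $|B|\ge3$,
subtract $2\epsilon$ from $z_B$.
\end{itemize}
The quantity $y_u+y_v+Z(u,v)$ is unchanged inside each $B_K$ and inside each
child. By (i) it does not decrease on any tight edge. Together with (ii), this
shows that the new dual is good.

Now $W$ decreases by $d\epsilon$, while $\sum_vy_v$ decreases by at most
$N\epsilon$, with equality only if $A=C=\emptyset$. So $\Theta$ strictly
decreases unless $A=C=\emptyset$ and $d=1$. In that case $\Gamma_U$ would be
factor-critical. We have a contradiction, and the chosen dual is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
Form $\Gamma$ from $G$ by adding $n+1$ new vertices, joined to each other and
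to all of $V$ by edges of weight $0$. Then $N=2n+1$, and $\Gamma$ is
factor-critical for every $G$. Let $v$ be a new vertex. Every matching of $G$
extends to a matching of $\Gamma$ that misses only $v$, so $\val(G)=W-y_v$ for
the critical dual. By Lemma \ref{L:dual},
\begin{equation}\label{E:duals}
\phi(\val(G))=\sum\phi(W-y_v)\,[\text{the dual is critical for }\Gamma],
\end{equation}
where the sum is over the duals that are critical for at least one $G$.

We first count these duals. Let $t_B$ be the number of children of
$B\in\B\cup\{U\}$. Then $t_B\ge3$ and $\sum(t_B-1)=N-1$, so that
$\sum t_B\le3n$. A factor-critical graph on $t$ vertices has a decomposition
into odd ears \cite[Theorem 5.5.1]{LP86}. Omitting the ears that are single
edges, we get a spanning factor-critical subgraph with at most $3(t-1)/2$
edges. Apply this to each $\Gamma_B$. We find that the dual is also critical
for a spanning subgraph of $\Gamma$ with at most $3(N-1)/2$ edges. This
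subgraph is factor-critical, and by Lemma \ref{L:dual} it determines the dual.
Hence \eqref{E:duals} has at most $N^{3N}$ terms.

Next fix one of these duals. It is feasible on the new edges, so feasibility
is a single condition $[G\subseteq H]$. Each $\Gamma_B$ is obtained from $G$
by substitution. By Theorem \ref{T:norm}, the indicator in \eqref{E:duals} has
norm at most
\[
\prod_B250^{t_B}\,t_B!\le250^{3n}\prod_BN^{t_B-1}\le250^{3n}N^{N}.
\]
Its coefficients are integers, so the same bound holds for its length.
Multiplying by $N^{3N}$ gives the theorem.
\end{proof}

\section{Rank and approximate degree}

Suppose that two players hold graphs $G_1$ and $G_2$ on $V$ and want to
evaluate $f(G_1\cup G_2)$. The {\em rank} of $f$ is the real rank of the
matrix with these entries, and the {\em log-rank} is its binary logarithm. The
{\em approximate degree} of a Boolean function $f$ is the least degree of a
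real polynomial in the edge indicators that differs from $f$ by at most $1/3$
on every graph.

\begin{Thm}\label{T:rank}
For even $n$, the perfect matching function $\pi_V$ has rank between
$((n/2)!)^2$ and $(n+1)^{n-1}$. Its log-rank is therefore $n\log_2n+O(n)$. For
all real weights and every threshold $t$, the indicator of $\val(G)\ge t$ has
log-rank $O(n\log n)$.
\end{Thm}

\begin{proof}
We have
\[
f(G_1\cup G_2)=\sum_H[G_1\subseteq H]\,c_H\,[G_2\subseteq H].
\]
The matrix with entries $[G\subseteq H]$ is invertible, so the rank of $f$
equals its length. The upper bounds now follow from Theorems \ref{T:norm} and
\ref{T:weighted}.

The lower bound is the bipartite one from \cite{BN21}, and we include the
short argument. Put $m=n/2$ and restrict $G$ to subgraphs of $K_{m,m}$. This
is a substitution, so it does not increase the length. Let $H$ join row $i$ to
column $j$ when $j<i$, and identify each missing edge $(i,j)$ with the
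interval $[i,j]$.

By Hall's theorem, $H\cup F$ has a perfect matching exactly when the intervals
in $F$ cover $\{1,\dots,m\}$. The indicator of this event is
$\sum_X(-1)^{|X|}$, summed over the sets $X\subseteq\{1,\dots,m\}$ that meet
no interval in $F$. Insert this in the formula \eqref{E:exp} for $c_H$. The
sum over $F$ vanishes unless $X$ meets every interval, and so $c_H=(-1)^m$.
Permuting the rows and the columns of $H$ gives $(m!)^2$ different graphs with
this coefficient.
\end{proof}

\begin{Thm}\label{T:degree}
For even $n$, the approximate degree of the perfect matching function is
$\Omega(n^{3/2})$ and $O(n^{3/2}\sqrt{\log n})$. The upper bound also holds
for the indicator of $\val(G)\ge t$, uniformly in the weights and in $t$.
\end{Thm}

\begin{proof}
The lower bound $\Omega(n^{3/2})$ is proved in \cite{B22} for the restriction
to bipartite graphs. The passage from the norm to an upper bound is also taken
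from that paper. By \cite{BCWZ99}, for $0<\epsilon\le1/3$ a conjunction of at
most $m$ literals can be approximated within $\epsilon$ by a polynomial of
degree $O(\sqrt{m\log(1/\epsilon)})$. Each $[G\subseteq H]$ is such a
conjunction with $m=n^2$. For $f\neq0$, approximate every term of
\eqref{E:exp} with $\epsilon=1/(3\|f\|)$. The total error is at most $1/3$,
and $\log(1/\epsilon)=O(n\log n)$ by Theorems \ref{T:norm} and
\ref{T:weighted}.
\end{proof}

The sum over chains also bounds the rank of the maximum flow problem.

\begin{Thm}\label{T:flow}
Let each player hold a directed network with nonnegative integer capacities on
the same $n$ vertices, with a common source and sink, and let $k\ge0$ be an
integer. The matrix that tells whether the maximum flow in the sum of the two
networks is at most $k$ has rank at most $(n(k+1))^n$.
\end{Thm}

\begin{proof}
Let $L$ be the lattice of vertex sets that contain the source but not the
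sink. Let $g_1(X)$ and $g_2(X)$ be the capacities leaving $X$ in the two
networks. The function $g_1+g_2$ is submodular, and its minimum is the value
of the maximum flow. By Lemma \ref{L:chain}, the entry of the matrix is
\[
\sum_{X_1\subset\dots\subset X_s}(-1)^{s-1}
\prod_{i=1}^s[\,g_1(X_i)+g_2(X_i)\le k\,],
\]
summed over the nonempty chains in $L$. Splitting according to the value of
$g_1(X_i)$ shows that each factor is a matrix of rank at most $k+1$. A chain
has $s<n$, so each entrywise product has rank at most $(k+1)^n$. A chain is
determined by the first index at which each vertex appears, taken to be $s+1$
if it never does. So there are at most $n^n$ chains.
\end{proof}

\section{A lemma}

A real function $g$ on a lattice is {\em submodular} if
$g(\al\vee\be)+g(\al\wedge\be)\le g(\al)+g(\be)$ for all $\al$ and $\be$. The
sum below is the sum of the entries of the inverse of the zeta function in the
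incidence algebra of $Q$; compare Lemma 5.1 of \cite{LW07}. We evaluate it by
the classical argument behind Weisner's theorem, see \cite{S}.

\begin{Lemma}\label{L:chain}
Let $g$ be submodular on a finite lattice $L$ with least element $\hat0$.
Suppose that either $Q=\{\al:g(\al)\le k\}$, or $g(\hat0)=k$ and
$Q=\{\al\neq\hat0:g(\al)\le k\}$. Then
\[
\sum_{\al_1<\dots<\al_s}(-1)^{s-1}=
\begin{cases}1,&\text{if }Q\neq\emptyset,\\
0,&\text{if }Q=\emptyset,\end{cases}
\]
where the sum is over the nonempty chains in $Q$.
\end{Lemma}

\begin{proof}
Assume that $Q$ is nonempty. In both cases $Q$ then contains an element $\ga$
that minimizes $g$ over all of $L$. For $\al\in Q$,
\[
g(\al\vee\ga)\le g(\al)+g(\ga)-g(\al\wedge\ga)\le g(\al),
\]
and therefore $\al\vee\ga\in Q$.

Let $m(\al)$ be the sum of $(-1)^{s-1}$ over the chains in $Q$ with top
element $\al$. For every $\be\in Q$ we have $\sum_{\al\le\be}m(\al)=1$, since
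adding or removing $\be$ pairs off all the chains involved except $\{\be\}$.

For $\be\in Q$ with $\be\ge\ga$, let $h(\be)$ be the sum of $m(\al)$ over the
$\al\in Q$ with $\al\vee\ga=\be$. Then
\[
\sum_{\ga\le\be'\le\be}h(\be')=\sum_{\al\le\be}m(\al)=1 .
\]
It follows by induction that $h(\ga)=1$ and $h(\be)=0$ for $\be>\ga$. The sum
in the lemma is $\sum_\al m(\al)=\sum_\be h(\be)=1$.
\end{proof}

\begin{Remark}
We do not obtain a protocol or a quantum algorithm. Our results leave open
whether matching in general graphs can be solved with about $n$ bits of
communication, or with about $n^{3/2}$ quantum queries, as it can in the
bipartite case \cite{BBEMN22}. They do show that neither the rank method nor
the approximate degree can rule this out. A factor $\sqrt{\log n}$ also
remains between the bounds in Theorem \ref{T:degree}.
\end{Remark}

\begin{thebibliography}{BBCMW01}

\bibitem[BBCMW01]{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and
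R.~de~Wolf, {\em Quantum lower bounds by polynomials}, J. ACM {\bf 48} (2001),
778--797.

\bibitem[B22]{B22} G.~Beniamini, {\em The approximate degree of bipartite
perfect matching}, Proc. 37th Computational Complexity Conference, 2022.

\bibitem[BN21]{BN21} G.~Beniamini and N.~Nisan, {\em Bipartite perfect
matching as a real polynomial}, Proc. 53rd STOC, 2021.

\bibitem[BBEMN22]{BBEMN22} J.~Blikstad, J.~van~den~Brand, Y.~Efron,
S.~Mukhopadhyay and D.~Nanongkai, {\em Nearly optimal communication and query
complexity of bipartite matching}, Proc. 63rd FOCS, 2022.

\bibitem[BCWZ99]{BCWZ99} H.~Buhrman, R.~Cleve, R.~de~Wolf and C.~Zalka,
{\em Bounds for small-error and zero-error quantum algorithms}, Proc. 40th
FOCS, 1999.

\bibitem[CGS15]{CGS15} M.~Cygan, H.~N.~Gabow and P.~Sankowski,
{\em Algorithmic applications of Baur--Strassen's theorem: shortest cycles,
diameter, and matchings}, J. ACM {\bf 62} (2015), Article 28.

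\bibitem[E65]{E65} J.~Edmonds, {\em Maximum matching and a polyhedron with
$0,1$-vertices}, J. Res. Nat. Bur. Standards {\bf 69B} (1965), 125--130.

\bibitem[KW21]{KW21} S.~Kimmel and R.~T.~Witter, {\em A query-efficient
quantum algorithm for maximum matching on general graphs}, Proc. 17th WADS,
2021.

\bibitem[LSW08]{LSW08} S.~Linusson, J.~Shareshian and V.~Welker,
{\em Complexes of graphs with bounded matching size}, J. Algebraic Combin.
{\bf 27} (2008), 331--349.

\bibitem[LW07]{LW07} S.~Linusson and J.~W\"astlund, {\em Completing a $k-1$
assignment}, arXiv preprint, 2004; Combin. Probab. Comput. {\bf 16} (2007).

\bibitem[LP86]{LP86} L.~Lov\'asz and M.~D.~Plummer, {\em Matching Theory},
North-Holland, 1986.

\bibitem[MV80]{MV80} S.~Micali and V.~V.~Vazirani, {\em An
$O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general
graphs}, Proc. 21st FOCS, 1980.

\bibitem[S]{S} R.~P.~Stanley, {\em Enumerative Combinatorics}, Vol.~1,
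Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
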